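\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newcommand{\id}{\mathbb{I}}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\refs}{|0\rangle}
\newcommand{\drefs}{\langle0|}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\eps}{\epsilon}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{titlepage}
\vspace*{1in}
\begin{center}
\LARGE
Algebraic Bethe ansatz and its completeness\\[0.2in]
for the Temperley-Lieb spin-$s$ chain
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1in}

\begin{abstract}
We solve the open Temperley-Lieb chain with ``free'' boundary
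conditions by algebraic Bethe ansatz for every value of the spin. We
prove the off-shell equation, previously established for $s\le1$, as
well as the highest-weight property and the determinant formula for
scalar products conjectured by Nepomechie and Pimenta. We then prove
that the solution of the homogeneous chain is complete, for all real
$q\neq\pm1$ and for generic complex $q$, provided that Bethe roots are
allowed to coincide. Singular solutions are never needed in these cases.
\end{abstract}
\end{titlepage}

\section{Introduction}

Solving an integrable spin chain by algebraic Bethe ansatz
\cite{Faddeev,Sklyanin} involves three tasks. One must find how the
transfer matrix acts on the Bethe vectors, compute their scalar
products, and show that no eigenvalue has been missed.

We carry out these tasks for the open chain with Hamiltonian
$H=\sum_{i=1}^{N-1}X_{(i)}$, where the $X_{(i)}$ obey the relations of
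the Temperley-Lieb (TL) algebra $TL_N$ \cite{TL},
\begin{equation}
X_{(i)}^2=cX_{(i)}\,,\qquad X_{(i)}X_{(i\pm1)}X_{(i)}=X_{(i)}\,,\qquad
[X_{(i)},X_{(j)}]=0\quad(|i-j|>1)\,.
\end{equation}
Each site carries the space $V=\CC^n$, $n=2s+1$, with basis
$e_1,\dots,e_n$. The generator $X_{(i)}$ acts on sites $i,i+1$ as the
rank-one matrix \cite{BMNR}
\begin{equation}\label{X}
X=\chi\chi^t\,,\qquad \chi=\sum_{j=1}^n\gamma_j\,e_j\otimes e_{n+1-j}\,,
\qquad \gamma_j=(-1)^jQ^{j-s-1}\,,
\end{equation}
where $t$ denotes transposition. We have
\begin{equation}\label{gamma}
\gamma_j\gamma_{n+1-j}=\eps\equiv(-1)^{2s}\,,\qquad
c=\sum_{j=1}^n\gamma_j^2\equiv-(q+q^{-1})\,,
\end{equation}
and we always assume $q\neq\pm1$. Every real $Q\ne0$ gives a real
$q\neq\pm1$, except for $s=\frac12$, $Q=\pm1$. The case $s=1$, $Q=1$ is
the biquadratic chain.

It has long been known that the energies depend on $s$ only through $q$,
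see \textit{e.g.} \cite{BB,AK,FN}. Nepomechie and Pimenta \cite{NP1}
conjectured that the algebraic Bethe ansatz is equally universal. For all
$s$, they proposed an off-shell equation, a highest-weight property, a
determinant formula for scalar products, and formulas for the number of
Bethe solutions and their degeneracies. In \cite{NP2} they proved the
off-shell equation for $s=1$ by means of the reflection algebra. They
left the determinant formula open for every $s>\frac12$, and it is taken
as an assumption in \cite{Araujo}.

Our first aim is to prove the first three conjectures for all $s$. We do
so by embedding the spin-$\frac12$ chain, with its creation operator, in
the spin-$s$ chain. Our second aim is completeness, which to our
knowledge is open even for $s=\frac12$. It has been proved for periodic
rational chains \cite{MTV,Tarasov,CLV}, and for open chains with generic
inhomogeneities and non-diagonal boundaries \cite{KMNic}. For the
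homogeneous quantum-group-invariant XXZ chain the evidence is numerical
\cite{GHNS,BGJN}; see \cite{JLMT} for a recent account. We obtain the
conjectured number of solutions and the conjectured degeneracies, with
the Bethe equations written in Baxter's form. This form admits repeated
roots. We show that they do occur at special real $Q$, but we do not
prove that they are absent for generic $Q$.

In section \ref{sec:transfer} we express the transfer matrix in terms of
planar diagrams. Section \ref{sec:ABA} contains the embedding and the
proofs of the three conjectures, Propositions \ref{prop1}--\ref{prop4}.
Completeness is Proposition \ref{prop5} of section \ref{sec:complete}.
Section \ref{sec:discussion} lists what remains open. The lemmas needed
for completeness are proved in appendices \ref{app:A}--\ref{app:C}.

\section{Transfer matrix}\label{sec:transfer}

Let $\omega(u)=u-u^{-1}$, and let $\mP$ be the permutation matrix on
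$V\otimes V$. The R-matrix \cite{Jones}, the monodromy matrices and the
transfer matrix \cite{Sklyanin,NP1} are
\begin{gather}
R(u)=\mP\big(\omega(qu)+\omega(u)X\big)\,,\qquad
T_0(u)=R_{0N}(u)\cdots R_{01}(u)\,,\nonumber\\
U_0(u)=T_0(u)\,R_{10}(u)\cdots R_{N0}(u)\,,\qquad
t(u)=\sum_{j=1}^n\gamma_j^2\,U_{jj}(u)\,,
\end{gather}
where $U_{ij}$ are the matrix elements of $U_0$ in the auxiliary space
$0$. The operators $t(u)$ commute with each other, and $H$ is obtained
from $t'(1)$. The creation and annihilation operators are
$\mB(u)=U_{1n}(u)$ and $\mC(u)=U_{n1}(u)$.

Let us regard the auxiliary space as site $N+1$. The permutations in
$U_0$ then cancel in pairs, leaving
\begin{equation}\label{U}
U(u)=\check R_N\cdots\check R_1\,\check R_1\cdots\check R_N\,,\qquad
\check R_i=\omega(qu)+\omega(u)X_{(i)}\,.
\end{equation}
In particular $U(u)$ is symmetric, so that $t(u)^t=t(u)$ and
$\mC(u)=\mB(u)^t$. From $X^2=cX$ we also obtain
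\begin{align}
U(u)\,U(u^{-1})&=\zeta(u)^{2N}\,,\qquad \zeta(u)=q^2+q^{-2}-u^2-u^{-2}\,,
\label{unitarity}\\
U(u)&=\omega(qu)^{2N}\qquad\text{if }u^4=1\,.\label{scalar}
\end{align}

Let $\mT(k,l)$ be the linear span of the planar TL diagrams with $k$
lower and $l$ upper endpoints, a closed loop having the value $\eps c$.
An arc joining two upper points is called a cup, and an arc joining two
lower points a cap. We represent them by $\cup=\chi$ and
$\cap=\eps\chi^t$. By (\ref{gamma}),
$(\cap\otimes\id)(\id\otimes\cup)=(\id\otimes\cap)(\cup\otimes\id)=\id$.
Hence each $D\in\mT(k,l)$ defines an operator
$[D]:V^{\otimes k}\to V^{\otimes l}$, compatibly with composition. Since
$X=\eps\,\cup\,\cap$, the matrix (\ref{U}) represents an element of
$\mT(N+1,N+1)$.

We single out the two vectors $e=e_1$ and $f=\gamma_ne_n$. They satisfy
$\cap(v\otimes f)=e^tv$ for all $v\in V$, and
\begin{equation}\label{caps}
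\cap(e\otimes e)=\cap(f\otimes f)=0\,,\qquad \cap(e\otimes f)=1\,.
\end{equation}
Bending the auxiliary line to the right therefore gives
\begin{equation}\label{diagrams}
\begin{aligned}
t(u)\,\psi&=\eps\,(\id^{\otimes N}\otimes\cap)(U(u)\otimes\id)(\psi\otimes\cup)
 \equiv[D_t]\,\psi\,,\\
\gamma_n\mB(u)\,\psi&=(\id^{\otimes N}\otimes\cap)(U(u)\otimes\id)(\psi\otimes f\otimes f)
 \equiv[D_\mB](\psi\otimes f\otimes f)\,.
\end{aligned}
\end{equation}
The elements $D_t\in\mT(N,N)$ and $D_\mB\in\mT(N+2,N)$ depend on $s$ and
$Q$ only through $q$ and $\eps$.

\section{Algebraic Bethe ansatz}\label{sec:ABA}

It is convenient to use the variable $x=x(u)=qu^2+q^{-1}u^{-2}$, for
which $x(1)=-c$ and
\begin{equation}
x(u)-x(v)=\omega(u/v)\,\omega(quv)\,,\quad
x^2-c^2=\omega(u^2)\,\omega(q^2u^2)\,,\quad x(u^{-1})=x(u/q)\,.
\end{equation}
For a polynomial $p$, define
\begin{gather}
(Yp)(x)=a(u)\,p\big(x(u/q)\big)+d(u)\,p\big(x(qu)\big)\,,\label{Y}\\
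a(u)=-\frac{\omega(q^2u^2)}{\omega(qu^2)}\,\omega(qu)^{2N}\,,\qquad
d(u)=-\frac{\omega(u^2)}{\omega(qu^2)}\,\omega(u)^{2N}\,.\nonumber
\end{gather}
The product of (\ref{Y}) with $\omega(qu^2)$ is a Laurent polynomial in
$z=qu^2$ that is odd under $z\to z^{-1}$. Hence $Yp$ is a polynomial in
$x$. For $p$ monic of degree $m$,
\begin{equation}\label{lead}
Yp=\tau_{N-2m}\,x^{N+m}+\text{lower terms}\,,\qquad
\tau_r=-(q^{r+1}+q^{-r-1})\,.
\end{equation}

\subsection{Bethe vector}

For $\bar u=\{u_1,\dots,u_M\}$, the Bethe vector is
\begin{equation}\label{BV}
|\bar u\rangle=\mB(u_1)\cdots\mB(u_M)\refs\,,\qquad \refs=e^{\otimes N}\,.
\end{equation}

We compare it with the Bethe vector of an \emph{auxiliary chain}, whose
quantities carry a tilde. This chain has $n=2$, the same $q$ and $\eps$,
and $\tilde\gamma_1^2=-q^{-1}$, $\tilde\gamma_2=\eps/\tilde\gamma_1$. Thus
$\tilde X$ acts on the span of $e_1\otimes e_2$ and $e_2\otimes e_1$ as
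\begin{equation}\label{Xtilde}
\begin{pmatrix}-q^{-1}&\eps\\ \eps&-q\end{pmatrix}.
\end{equation}
For $\eps=-1$ this is the $s=\frac12$ chain with $Q=-q$, that is, the
quantum-group-invariant XXZ chain \cite{KS}. For $\eps=1$ it becomes that
chain after conjugation by $\sigma^z$ on all odd sites, which changes
$\tilde\mB$ and $\tilde\mC$ at most by a common sign. All formulas of
section \ref{sec:transfer} apply to the auxiliary chain.

\begin{prop}\label{prop1}
There is an injective linear map
$\Phi:(\CC^2)^{\otimes N}\to V^{\otimes N}$ with $\Phi\refs=\refs$ and
\begin{equation}\label{intertwine}
X_{(i)}\Phi=\Phi\tilde X_{(i)}\,,\qquad t(u)\,\Phi=\Phi\,\tilde t(u)\,,\qquad
\gamma_n\mB(u)\,\Phi=\tilde\gamma_2\,\Phi\,\tilde\mB(u)\,.
\end{equation}
\end{prop}

\begin{proof}
For $D\in\mT(k+l,N)$, put
\begin{equation}
v(D,k,l)=[D]\big(e^{\otimes k}\otimes f^{\otimes l}\big)\,.
\end{equation}
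Call a diagram without caps a link diagram. The vectors $v(D,k,l)$ with
$D$ a link diagram are linearly independent, by the following standard
argument (cf.\ \cite{FK}). In a word of length $N$ in the letters $1$ and
$n$, read $n$ as an opening and $1$ as a closing bracket. The matched
pairs form the cups of a link diagram $D$, and the unmatched letters read
$1^kn^l$. This is a bijection between words and triples $(D,k,l)$. The
component of $v(D,k,l)$ in $\mathrm{span}(e_1,e_n)^{\otimes N}$ is a
nonzero multiple of the corresponding word plus lexicographically smaller
words, which proves independence.

In the auxiliary chain these $2^N$ vectors form a basis. We may therefore
define an injective map by
\begin{equation}\label{Phi}
\Phi\,\tilde v(D,k,l)=v(D,k,l)\,.
\end{equation}
This relation then holds for \emph{every} diagram $D$. Indeed, by
(\ref{caps}) both sides vanish if some cap of $D$ joins two $e$'s or two
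$f$'s. Otherwise the $r$ caps of $D$ are nested, and they join the last
$r$ vectors $e$ to the first $r$ vectors $f$. In that case
\begin{equation}\label{reduce}
v(D,k,l)=v(D^\circ,k-r,l-r)
\end{equation}
in both chains, where $D^\circ$ is $D$ with its caps erased.

Finally, (\ref{diagrams}) gives
\begin{equation}\label{action}
t(u)\,v(D,k,l)=v(D_tD,k,l)\,,\qquad
\gamma_n\mB(u)\,v(D,k,l)=v\big(D_\mB(D\otimes\id^{\otimes2}),k,l+2\big)\,,
\end{equation}
with the same $D_t$ and $D_\mB$ in both chains, and similarly for
$X_{(i)}$. Together with (\ref{Phi}), this proves (\ref{intertwine}).
\end{proof}

Let $x_j=x(u_j)$, $\mQ(x)=\prod_{j=1}^M(x-x_j)$ and
$\bar u_k=\bar u\setminus\{u_k\}$.

\begin{prop}\label{prop2}
For every $s$, the vector (\ref{BV}) is symmetric in $\bar u$ and obeys
the off-shell equation
\begin{equation}\label{offshell}
t(u)|\bar u\rangle=\Lambda(u;\bar u)|\bar u\rangle
+\sum_{k=1}^M\lambda_k\,|\{u,\bar u_k\}\rangle\,,
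\end{equation}
where
\begin{gather}
\Lambda(u;\bar u)=\frac{(Y\mQ)(x)}{\mQ(x)}\,,\qquad
\lambda_k=-\frac{\omega(q)\,\omega(q^2u^2)\,\omega(u_k^2)}
{\omega(u/u_k)\,\omega(quu_k)\,\omega(qu_k^2)}\,E_k\,,\\
E_k=\omega(qu_k)^{2N}\prod_{j\ne k}
\frac{\omega(u_k/qu_j)\,\omega(u_ku_j)}{x_k-x_j}
-\omega(u_k)^{2N}\prod_{j\ne k}
\frac{\omega(qu_k/u_j)\,\omega(q^2u_ku_j)}{x_k-x_j}\,.
\end{gather}
\end{prop}

\begin{proof}
For $s=\frac12$, the commutativity of the $\mB(u)$ and equation
(\ref{offshell}) are due to Sklyanin \cite{Sklyanin}; see \cite{NP1} for
this normalization. They therefore hold in the auxiliary chain. By
Proposition \ref{prop1},
\begin{equation}\label{transport}
|\bar u\rangle=(\tilde\gamma_2/\gamma_n)^M\,\Phi\,\widetilde{|\bar u\rangle}\,,
\end{equation}
so it suffices to apply $\Phi$ to the auxiliary equation.
\end{proof}

We shall also need a version that allows the $x_j$ to coincide. The
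operators $\tilde t(u)$ and $\tilde\mB(u)/\omega(u^2)$ are Laurent
polynomials in $u^2$, by (\ref{U}) and (\ref{scalar}). They are invariant
under $u\to1/(qu)$, see \cite{NP1} and \cite[Proposition 3.1]{KKMNST}.
Hence they are polynomials in $x$. By (\ref{transport}), the vector
\begin{equation}
|\mQ\rangle=|\bar u\rangle\Big/\prod_{j=1}^M\omega(u_j^2)
\end{equation}
is thus a polynomial function of the coefficients of the monic polynomial
$\mQ$. Since
\[
(Y\mQ)(x_k)=\frac{\omega(q)\,(x_k^2-c^2)}{\omega(qu_k^2)}\,\mQ'(x_k)\,E_k\,,
\]
equation (\ref{offshell}) takes the form
\begin{equation}\label{offshellQ}
t(u)|\mQ\rangle=\frac{(Y\mQ)(x)}{\mQ(x)}\,|\mQ\rangle
+\sum_{k=1}^M\frac{x^2-c^2}{x_k^2-c^2}\,
\frac{(Y\mQ)(x_k)}{(x_k-x)\,\mQ'(x_k)}\,|\mQ_k\rangle\,,
\end{equation}
where $\mQ_k$ is $\mQ$ with the root $x_k$ replaced by $x$.

We call a monic polynomial $\mQ$ a \emph{Bethe polynomial} if
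\begin{equation}\label{Baxter}
\mQ(c)\,\mQ(-c)\neq0\qquad\text{and}\qquad
Y\mQ=\Lambda\mQ\ \text{ for some polynomial }\Lambda\,.
\end{equation}
The first condition excludes $u_j^4=1$ and $(qu_j)^4=1$, and with them
the singular solutions. If the roots are simple and different from
$\pm2$, the second condition (Baxter's equation) is equivalent to the
Bethe equations $E_k=0$. Every Bethe polynomial satisfies
\begin{equation}\label{onshell}
t(u)|\mQ\rangle=\Lambda(x)\,|\mQ\rangle\,.
\end{equation}
To see this when roots coincide, write the sum in (\ref{offshellQ}) as
\[
\oint\frac{dy}{2\pi i}\,\frac{x^2-c^2}{y^2-c^2}\,
\frac{(Y\mQ)(y)}{(y-x)\,\mQ(y)}\,|p_y\rangle\,,\qquad
p_y(w)=(w-x)\,\frac{\mQ(w)-\mQ(y)}{w-y}\,,
\]
where the contour encloses the roots of $\mQ$ but not $x$ or $\pm c$. In
this form the equation extends by continuity to repeated roots. For a
Bethe polynomial the integrand is holomorphic inside the contour, so the
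integral vanishes.

\subsection{Dual Bethe vector}

Since $\mC=\mB^t$, the dual vector
$\langle\bar u|=\drefs\mC(u_M)\cdots\mC(u_1)$ is the transpose of
$|\bar u\rangle$. Transposing (\ref{offshell}) gives, for every $s$,
\begin{equation}
\langle\bar u|t(u)=\Lambda(u;\bar u)\langle\bar u|
+\sum_{k=1}^M\lambda_k\,\langle\{u,\bar u_k\}|\,.
\end{equation}

\subsection{Highest-weight property}

From now on, $q$ is not a root of unity and $0\le M\le N/2$. The numbers
$\tau_r$ with $r\geq0$ are then distinct. Let $\mH_M$ be the span of the
$v(D,k,l)$ for which $D$ is a link diagram with $M-l$ cups. By
(\ref{reduce}) and (\ref{action}), $\mH_M$ is invariant under $t(u)$ and
contains $|\bar u\rangle$. In the auxiliary chain it is the space with
$M$ spins down. The vectors with $l=0$ span a subspace
$\mW_M\subset\mH_M$. This is the standard $TL_N$-module, of dimension
\begin{equation}
\nu_M=\binom{N}{M}-\binom{N}{M-1}\,.
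\end{equation}
The quantum group generators of \cite{NP1} are the auxiliary-space matrix
elements $T^+_{ij}$ of $T^+=\lim_{u\to\infty}u^{-N}T_0(u)$.

\begin{prop}\label{prop3}
If $\mQ$ is a Bethe polynomial of degree $M$, then $|\mQ\rangle\in\mW_M$.
Moreover $T^+_{ij}|\mQ\rangle=0$ for $i>j$, and
$T^+_{jj}|\mQ\rangle=(\eps q)^Mh_j|\mQ\rangle$, where
\[
h_1=q^{N-2M}\,,\qquad h_n=\eps^N\,,\qquad h_j=\delta_{N,2M}\quad(1<j<n)\,.
\]
\end{prop}

\begin{proof}
Put $g_i=q+X_{(i)}$ and $t_\infty=\lim_{u\to\infty}x^{-N}t(u)$; the
latter is the familiar central element of $TL_N$ \cite{RSA}. As a map
from $V_0\otimes V^{\otimes N}$ to $V^{\otimes N}\otimes V_0$, we have
$T^+=g_N\cdots g_1$. Also $u^{-2N}U(u)\to g_N\cdots g_1g_1\cdots g_N$.
Using $q^2+qc+1=0$, one finds for all $v\in V$
\[
g_2g_1(v\otimes\chi)=\eps q\,\chi\otimes v\,,\qquad
g_1g_2(\chi\otimes v)=\eps q\,v\otimes\chi\,.
\]
So the auxiliary line slides across cups. For a link diagram $D$ with $m$
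cups this gives
\begin{equation}\label{slide}
T^+_{ij}[D]=(\eps q)^m[D]\,T^+_{ij}\,,\qquad t_\infty[D]=[D]\,t_\infty\,,
\end{equation}
where the operators on the right belong to the chain with $N-2m$ sites.

On $r$ sites, $t_\infty$ is a combination of diagrams, of which only the
identity fails to annihilate $e^{\otimes r}$. The coefficient of the
identity is therefore the eigenvalue on $e^{\otimes r}$. This is
$\tau_r$, by (\ref{lead}) and by (\ref{offshell}) with $M=0$. Hence
\[
t_\infty\,v(D,k,l)=\tau_{k+l}\,v(D,k,l)+\text{basis vectors with smaller }l\,.
\]
On $\mH_M$ we have $k+l=N-2M+2l$. The eigenspace of $t_\infty$ in $\mH_M$
with eigenvalue $\tau_{N-2M}$ is thus exactly $\mW_M$. By (\ref{lead})
and (\ref{onshell}), it contains $|\mQ\rangle$.

By (\ref{slide}), it remains to apply $T^+_{ij}$ to $e^{\otimes(N-2M)}$.
With the auxiliary space written first,
\[
\mP(q+X)(e_j\otimes e)=q\,e_1\otimes e_j
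+\delta_{jn}\gamma_n\sum_{i=1}^n\gamma_i\,e_{n+1-i}\otimes e_i\,.
\]
The auxiliary index never increases. When it is unchanged, the site stays
in the state $e$, with amplitude $q$ for $j=1$, $\eps$ for $j=n$, and $0$
otherwise. The result follows.
\end{proof}

\subsection{Scalar product}

\begin{prop}\label{prop4}
Let $\bar u$ correspond to a Bethe polynomial of degree $M$ whose roots
are simple and different from $\pm2$. Then, for every $s$ and arbitrary
$\bar v=\{v_1,\dots,v_M\}$,\footnote{The factors $\omega(u_iu_j)$ do not
vanish. Otherwise $\mQ$ would have two roots $x(w)$ and $x(qw)$, and
(\ref{Baxter}) would force $x(q^2w),x(q^3w),\dots$ to be roots too.}
\begin{equation}\label{slavnov}
\langle\bar u|\bar v\rangle=\Big(\frac1{2Q^{2s}}\Big)^M
\prod_{i=1}^M\frac{\omega(u_i)^{2N}u_i\,\omega(u_i^2)}{\omega(qu_i^2)\,\omega(q^2v_i^2)}
\prod_{j<i}\frac{\omega(q^2u_iu_j)}{\omega(u_iu_j)}\;
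\frac{\det_M\big(\frac{\partial}{\partial u_i}\Lambda(v_j;\bar u)\big)}
{\det_M\big(\frac{1}{\omega(v_i/u_j)\,\omega(qv_iu_j)}\big)}\,.
\end{equation}
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{isometry}
(\Phi\psi)^t\,\Phi\psi'=\psi^t\psi'\qquad
\text{for }\psi\in\tilde\mW_M\text{ and all }\psi'\,.
\end{equation}
Let $D$ be a link diagram with $M$ cups, and let $D^*$ be $D$ turned
upside down. Then $[D]^t=\eps^M[D^*]$, so that
\[
v(D,k,0)^t\,v(D',k',l')=\eps^M\,(e^{\otimes k})^t\,v(D^*D',k',l')\,.
\]
Remove the loops and apply the reduction (\ref{reduce}). The right-hand
side is either zero in both chains, or the same multiple in both chains of
$(e^{\otimes k})^t\,v(D'',k'',l'')$, with $D''$ a link diagram. Since
$(e\otimes e)^t\chi=0$ and $e^tf=0$, this last quantity is $1$ if $D''$ is
the identity and $l''=0$, and it vanishes otherwise. This proves
(\ref{isometry}).

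By Proposition \ref{prop3}, the on-shell auxiliary vector lies in
$\tilde\mW_M$. Hence (\ref{transport}) and (\ref{isometry}) give
\begin{equation}\label{ratio}
\langle\bar u|\bar v\rangle=\Big(\frac{-q}{Q^{2s}}\Big)^M\,
\widetilde{\langle\bar u|\bar v\rangle}\,.
\end{equation}
For $s=\frac12$, formula (\ref{slavnov}) is the result of Kitanine
\textit{et al.} \cite{KKMNST}, in the form recorded in \cite{NP1,NP2} for
the quantum-group-invariant chain. It gives the auxiliary scalar product,
with $Q^{2s}$ replaced by $-q$. Substitution in (\ref{ratio}) completes
the proof.
\end{proof}

The square of the norm is obtained in the limit $\bar v\to\bar u$. Note
that the on-shell condition serves to remove all $f$'s from the left
vector. Without it, spin-dependent quantities such as $f^tf=Q^{2s}$ would
enter. This accounts for the extra terms encountered in \cite{NP2}.

\section{Completeness}\label{sec:complete}

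Define the integers $\mathcal D_r$ by $\mathcal D_0=1$,
$\mathcal D_1=2s+1$ and
$\mathcal D_{r+1}=(2s+1)\mathcal D_r-\mathcal D_{r-1}$.

\begin{prop}\label{prop5}
Let $q\ne\pm1$ be real. The following hold for all $s$ and $N$.
\begin{enumerate}
\item[(i)] For each $0\le M\le N/2$ there are exactly $\nu_M$ Bethe
polynomials of degree $M$. None of them has a real root with $|x|\ge2$.
\item[(ii)] Their Bethe vectors $|\mQ\rangle$ form a basis of $\mW_M$.
\item[(iii)] The transfer matrix is diagonalizable on $V^{\otimes N}$.
The map $\mQ\mapsto Y\mQ/\mQ$ is a bijection from the Bethe polynomials of
degree at most $N/2$ to its joint eigenvalues. An eigenvalue with
$\deg\mQ=M$ has degeneracy $\mathcal D_{N-2M}$.
\end{enumerate}
The same holds for every complex $q$ that is not a root of unity and lies
outside a finite set depending only on $N$, with the last assertion of
(i) replaced by $\mQ(\pm2)\neq0$.
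\end{prop}

The proof rests on four lemmas. They refer to the auxiliary chain, and we
omit the tildes. As before, $q$ is not a root of unity and $M\le N/2$.

\begin{lemma}\label{lem:span}
The vectors $|\mQ\rangle$, with $\mQ$ monic of degree $M$, span $\mH_M$.
\end{lemma}

\begin{lemma}\label{lem:nonzero}
If $\mQ$ is monic of degree $M$ and $\mQ(-c)\ne0$, then $|\mQ\rangle\neq0$.
\end{lemma}

\begin{lemma}\label{lem:baxter}
Let $\phi\in\mW_M$ be a joint eigenvector of the $t(u)$, with eigenvalue
$\Lambda(x)$. Then $\Lambda$ determines $\phi$ up to a factor, and there
is exactly one monic polynomial $\mQ$ of degree $M$ with
$Y\mQ=\Lambda\mQ$.
\end{lemma}

\begin{lemma}\label{lem:positive}
If $q$ is real, the polynomial $\mQ$ of Lemma \ref{lem:baxter} has no real
root with $|x|\ge2$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop5}]
By Proposition \ref{prop1}, it is enough to prove (i) and (ii) for the
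auxiliary chain. For real $q$ and $u$, the commuting matrices
$\tilde t(u)$ are real and symmetric. The invariant subspace
$\tilde\mW_M$ therefore has a basis of joint eigenvectors. By Lemma
\ref{lem:baxter}, their $\nu_M$ eigenvalues are distinct and yield $\nu_M$
distinct polynomials $\mQ$. Since $|c|>2$, Lemma \ref{lem:positive} shows
that these are Bethe polynomials.

Conversely, let $\mQ$ be any Bethe polynomial of degree $M$. By
(\ref{onshell}), Proposition \ref{prop3} and Lemma \ref{lem:nonzero}, its
Bethe vector is a nonzero eigenvector in $\tilde\mW_M$. By Lemma
\ref{lem:baxter}, $\mQ$ is one of the polynomials just found, and its
Bethe vector is proportional to the corresponding basis vector. This
proves (i) and (ii).

For $q$ not a root of unity, the $TL_N$-module $V^{\otimes N}$ is the
direct sum over $M\le N/2$ of $\mathcal D_{N-2M}$ copies of $\mW_M$
\cite{Kulish,KMN,RS,AK}. By (\ref{diagrams}), $t(u)$ acts as an element
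of $TL_N$. Eigenvalues with different $M$ have different coefficients
$\tau_{N-2M}$ of $x^N$. Hence (iii) follows from (ii) and Lemma
\ref{lem:baxter}.

We turn to complex $q$. Write $\tilde t$ as a polynomial in $x$. In the
basis of link diagrams of $\tilde\mW_M$, its coefficients are matrices of
Laurent polynomials in $q$. Fix a real $q_0>1$, and a linear combination
$A$ of these matrices that has simple spectrum at $q=q_0$. By
(\ref{lead}), the equation $Y\mQ=\Lambda\mQ$ determines the coefficients
of $\mQ$ recursively from those of $\Lambda$, with denominators
$\tau_{N-2m}-\tau_{N-2M}$, $m<M$. Therefore
$\mQ(c)\mQ(-c)\mQ(2)\mQ(-2)$ is the eigenvalue of a matrix $A'$ that is
rational in $q$, with poles only at $0$ and at roots of unity. The
discriminant of $A$ and the determinant of $A'$ are rational functions of
$q$ that do not vanish at $q_0$. Away from their finitely many zeros,
there is a joint eigenbasis and each $\mQ$ is a Bethe polynomial. The
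rest of the argument is unchanged.
\end{proof}

Repeated roots cannot be left out of Proposition \ref{prop5}. Take
$\mQ=(x-x(u))^2$ and $\xi=\omega(u)/\omega(qu)$. The polynomial $Y\mQ$
and its derivative vanish at $x(u)$ when
\begin{equation}
\xi^{2N-1}(2\xi+c)=2+c\,\xi\,,\qquad \xi+\xi^{-1}=-\frac{N-1}{N}\,c\,.
\end{equation}
With $\xi=e^{i\theta}$, these conditions become
\[
\tan\big((N-1)\theta\big)=(N-1)\tan\theta\,,\qquad
c=-\frac{2N}{N-1}\cos\theta\,.
\]
The first has a solution with $\pi<(N-1)\theta<3\pi/2$. For $N\ge14$ this
solution gives $c<-2$ and $-2<x(u)<2$. Thus the $s=\frac12$ chain has a
Bethe polynomial with a double root at some real $Q$.

\section{Discussion}\label{sec:discussion}

The off-shell equation of \cite{NP2} holds for every spin (Proposition
\ref{prop2}), and so do the highest-weight property and the determinant
formula proposed in \cite{NP1} (Propositions \ref{prop3} and
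\ref{prop4}). They have a common origin: starting from the reference
state, $\mB(u)$ and $t(u)$ never leave a copy of the spin-$\frac12$ chain.
We have used the weights $\gamma_j$ only through (\ref{gamma}). The
results therefore apply to any $X$ of the form $\chi\chi^t$ in (\ref{X})
whose weights satisfy (\ref{gamma}), with $\gamma_n^2$ in place of
$Q^{2s}$.

Proposition \ref{prop5} gives the number of solutions and the
degeneracies conjectured in \cite{NP1}, with one qualification. The roots
are assumed there to be distinct. Our result shows that the number of
Bethe polynomials with distinct roots is at most $\nu_M$, and the example
above shows that it can be smaller at special $Q$. We expect equality for
generic $Q$, but we have not proved it. Neither have we determined the
finitely many exceptional complex values of $q$. Roots of unity, where
the counting is different \cite{GHNS}, are covered only by Propositions
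\ref{prop1} and \ref{prop2}.

The embedding relies on the auxiliary line being bent always to the same
side, so that only $\cap(e\otimes f)$ occurs, and never
$\cap(f\otimes e)$. This feature is lost for periodic boundary
conditions, where the spectrum is known to depend on $s$ \cite{AK,NP1}.
The algebraic Bethe ansatz for the closed chain is not addressed by our
method.

\appendix

\section{Proofs of Lemmas \ref{lem:span} and \ref{lem:nonzero}}\label{app:A}

Throughout the appendices we work in the auxiliary chain and omit the
tildes. We refer to $e_1$ as spin up and to $e_2$ as spin down.

\subsection{Proof of Lemma \ref{lem:span}}

With $\xi=\omega(u)/\omega(qu)$ we have
$\check R_i=\omega(qu)(1+\xi X_{(i)})$, and so
$\mB(u)=\omega(qu)^{2N}\sum_m\xi^m\mB_m$. Each term of $\mB_m$ contains
$m$ factors $X_{(i)}$. The span of the Bethe vectors contains all the
vectors $\mB_{\mu_M}\cdots\mB_{\mu_1}\refs$.

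Give a down spin at site $j$ the height $N+1-j$, so that the auxiliary
site has height $0$. Label the spin configurations $|\mu)$ in $\mH_M$ by
their heights $N\ge\mu_1>\dots>\mu_M\ge1$, and put $|\mu|=\sum_i\mu_i$.
By (\ref{Xtilde}), a factor $X_{(i)}$ raises the total height by at most
one. It does so only by moving a down spin one site to the left, with
amplitude $\eps$. Hence
\[
\mB_{\mu_M}\cdots\mB_{\mu_1}\refs=\sum_{|\kappa|\le|\mu|}C_{\mu\kappa}\,|\kappa)\,.
\]
If $|\kappa|=|\mu|$, every factor must be such a move, and
$\eps^{|\mu|}C_{\mu\kappa}$ counts the allowed sequences of moves. After
the first $j$ operators there are $j$ down spins, of total height
$\mu_1+\dots+\mu_j$. They remain the $j$ leftmost ones and can only move
further left. So $C_{\mu\kappa}\neq0$ requires
$\kappa_1+\dots+\kappa_j\ge\mu_1+\dots+\mu_j$ for all $j$.

Moreover $C_{\mu\mu}\ne0$, since the $j$th spin can be moved $\mu_j$ steps
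by the factors $\check R_1\cdots\check R_N$ of the $j$th operator. The
square matrix $C$ is thus triangular with nonzero diagonal in a suitable
order, and hence invertible.\qed

\subsection{Proof of Lemma \ref{lem:nonzero}}

Let $b(x)=\mB(u)/\omega(u^2)$. We show that $b(x):\mH_{m-1}\to\mH_m$ is
injective for $x\neq-c$ and $1\le m\le N/2$. The lemma follows, since
$|\mQ\rangle=b(x_1)\cdots b(x_M)\refs$.

From (\ref{U}) and (\ref{Xtilde}),
\[
\lim_{u\to\infty}u^{-2N}\mB(u)=\omega(q)\,q^{N-1}\sum_{j=1}^N
\eps^{N+1-j}\,q^{\sigma^z_1+\dots+\sigma^z_{j-1}}\,\sigma_j^-\,.
\]
Up to a factor and a conjugation by $\sigma^z$'s, this is the lowering
generator of $U_qsl(2)$. It is injective on spaces of positive weight,
because $q$ is not a root of unity. Therefore $b(x)$ is injective on
$\mH_{m-1}$ for all but finitely many $x$.

Call $u$ exceptional if $b(x(u))$ is not injective on $\mH_{m-1}$. We
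claim that if $u$ is exceptional and $u^2\ne q^{\pm2}$, then $u/q$ is
exceptional. If $u^4=1$ this is clear, as $x(u/q)=x(u)$. Otherwise, take
$\psi\ne0$ in $\mH_{m-1}$ with $\mB(u)\psi=0$. Then
$U(u)(\psi\otimes e_2)=\psi'\otimes e_2$ with $\psi'\in\mH_{m-1}$, and
(\ref{unitarity}) gives
\[
U(u^{-1})(\psi'\otimes e_2)=\zeta(u)^{2N}\,\psi\otimes e_2\neq0\,.
\]
So $\psi'\ne0$ and $\mB(u^{-1})\psi'=0$. Since $x(u^{-1})=x(u/q)$, the
claim follows.

Now let $x\neq-c$, and write $x=x(u)$. Then $u^2\ne1,q^{-2}$. Replacing
$u$ by $1/(qu)$ if necessary, we may assume that $u^2$ is not of the form
$q^{2j}$ with $j\ge-1$. If $u$ were exceptional, all $u/q^j$ with $j\ge0$
would be exceptional. They give infinitely many values of $x$, a
contradiction.\qed

\section{Proof of Lemma \ref{lem:baxter}}\label{app:B}

We use the linear system that the off-shell equation imposes on scalar
products. This system was used to derive determinant formulas by Galleas
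\cite{Galleas} and by Belliard and Slavnov \cite{BS}. Here we apply it to
an arbitrary eigenvector, which is not assumed to be a Bethe vector.

At $u^4=1$, that is, at $x=\pm c$, equations (\ref{scalar}) and (\ref{Y})
give $\Lambda=c\,\omega(qu)^{2N}$ and $Yp=c\,\omega(qu)^{2N}p$. Hence
\begin{equation}
Lp=\frac{Yp-\Lambda p}{x^2-c^2}
\end{equation}
is a polynomial for every polynomial $p$. Since $\phi\in\mW_M$, the
coefficient of $x^N$ in $\Lambda$ is $\tau_{N-2M}$. By (\ref{lead}), $L$
is therefore injective on the polynomials of degree less than $M$.

Take generic $y_0,\dots,y_M$, and let $p_k(x)=\prod_{j\ne k}(x-y_j)$.
Multiply (\ref{offshellQ}), with $\mQ=p_l$ and $x=y_l$, on the left by
$\phi^t$. We have $\phi^tt(u)=\Lambda\phi^t$. For $k\ne l$ we also have
$p_l(y_k)=0$ and $(y_k-y_l)\,p_l'(y_k)=p_k(y_k)$. After division by
$y_l^2-c^2$, the result is
\begin{equation}\label{system}
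\sum_{k=0}^M(Lp)(y_k)\,\frac{\phi^t|p_k\rangle}{p_k(y_k)}=0
\end{equation}
with $p=p_l$. The $p_l$ form a basis of the polynomials of degree at most
$M$, so (\ref{system}) holds for all such $p$.

Define the antisymmetric polynomial
\begin{equation}
\Psi(y_1,\dots,y_M)=\prod_{i<j}(y_j-y_i)\;\phi^t\,b(y_1)\cdots b(y_M)\refs\,,
\end{equation}
and regard it as an element of $\bigwedge^M\CC[x]$. By Lemma
\ref{lem:span}, the map $\phi\mapsto\Psi$ is injective on $\mH_M$, so
$\Psi\ne0$. Multiplied by the Vandermonde determinant of $y_0,\dots,y_M$,
equation (\ref{system}) becomes
\begin{equation}
Lp\wedge\Psi=0\qquad\text{whenever }\deg p\le M\,.
\end{equation}

If $r_1,\dots,r_m$ are linearly independent and $r_i\wedge\Psi=0$ for all
$i$, then $\Psi$ is divisible by $r_1\wedge\dots\wedge r_m$. (Extend the
$r_i$ to a basis and expand $\Psi$.) In particular $m\le M$. So $L$ has a
nonzero kernel on the $(M+1)$-dimensional space of polynomials of degree
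at most $M$. By the injectivity noted above, this kernel is spanned by
one monic polynomial $\mQ$ of degree $M$. Furthermore, $\Psi$ is
proportional to $L1\wedge Lx\wedge\dots\wedge Lx^{M-1}$. Thus $\Lambda$
determines $\Psi$, and hence $\phi$, up to a factor.\qed

\section{Proof of Lemma \ref{lem:positive}}\label{app:C}

We first prove that, for real $u^2$,
\begin{equation}\label{CS}
\Lambda\big(x(u)\big)\,\Lambda\big(x(u/q)\big)\ge c^2\,\zeta(u)^{2N}\,.
\end{equation}
We may assume $\zeta(u)\ne0$. According to whether $u$ is real or
imaginary, the $\check R_i$ are real symmetric matrices or $i$ times such
matrices. By (\ref{U}) and (\ref{unitarity}),
\[
U(u)=\pm G\,,\qquad U(u^{-1})=\pm\zeta(u)^{2N}G^{-1}\,,
\]
with the same sign and with $G$ positive definite. Normalize
$\phi^\dagger\phi=1$, and define the positive functional
\[
\langle O\rangle=\sum_{j=1}^2|\gamma_j^2|\,
(\phi\otimes e_j)^\dagger\,O\,(\phi\otimes e_j)\,,\qquad \langle1\rangle=|c|\,.
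\]
The numbers $\gamma_1^2=-q^{-1}$ and $\gamma_2^2=-q$ have the same sign,
and $x(u/q)=x(u^{-1})$. So the left-hand side of (\ref{CS}) equals
$\zeta(u)^{2N}\langle G\rangle\langle G^{-1}\rangle$. The Cauchy-Schwarz
inequality $\langle G\rangle\langle G^{-1}\rangle\ge\langle1\rangle^2$
now gives (\ref{CS}).

We combine (\ref{CS}) with Worpitzky's classical bound for continued
fractions \cite{Wall}. Both (\ref{CS}) and the operator $Y$ are unchanged
under $(q,u)\to(q^{-1},u^{-1})$, so we may assume $|q|>1$. Suppose that
$\mQ$ has a real root with $|x|\geq2$. Write it as $x(w_0)$, with
$qw_0^2$ real and $|qw_0^2|\ge1$. Put $w_k=q^kw_0$, $y_k=\mQ(x(w_k))$ and
$\Lambda_k=\Lambda(x(w_k))$. Baxter's equation reads
\begin{equation}\label{rec}
\Lambda_ky_k=a(w_k)\,y_{k-1}+d(w_k)\,y_{k+1}\quad(k\ge1)\,,\qquad y_0=0\,.
\end{equation}
Since $|w_k^2|\ge|q|^{2k-1}$, we have $d(w_k)\neq0$ for $k\ge1$. Hence
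$y_1\neq0$, for otherwise $\mQ$ would have infinitely many roots. Next,
\[
a(u)\,d(u/q)=\zeta(u)^{2N}\,
\frac{u^4+u^{-4}-q^4-q^{-4}}{u^4+u^{-4}-q^2-q^{-2}}\,.
\]
For $u=w_k$ with $k\ge2$, we have $u^4\ge q^6$. Then $\zeta(u)\ne0$ and
the fraction lies between $0$ and $1$. By (\ref{CS}), $\Lambda_k\neq0$
for all $k\ge1$, and
\[
0<\beta_k\equiv\frac{a(w_k)\,d(w_{k-1})}{\Lambda_k\Lambda_{k-1}}
\le\frac1{c^2}<\frac14\qquad(k\ge2)\,.
\]
By (\ref{rec}), the ratios $\rho_k=d(w_k)\,y_{k+1}/(\Lambda_ky_k)$ obey
\[
\rho_1=1\,,\qquad \rho_k=1-\frac{\beta_k}{\rho_{k-1}}\,.
\]
By induction they are all well defined, and $\rho_k\ge\frac12$. On the
other hand, $\mQ$ has degree $M\le N/2$, and $w_k\to\infty$. The leading
terms in (\ref{Y}) then give
\[
\lim_{k\to\infty}\rho_k
=\lim_{u\to\infty}\frac{d(u)\,\mQ(x(qu))}{(Y\mQ)(x(u))}
=\frac1{1+q^{2(N+1-2M)}}<\frac12\,,
\]
which is a contradiction.\qed

\end{document}
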